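\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbf{R}}
\newcommand{\MM}{\mathbb{M}_\kappa}
\newcommand{\G}{\mathcal{G}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title[A Delaunay theorem for cmc Twizzlers]{A Delaunay theorem for cmc Twizzlers: rolling a doubly ruled quadric on a line}
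\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delaunay obtained the surfaces of revolution with constant mean curvature (cmc) from the focus of a conic that rolls on a line. We prove the corresponding theorem for helicoidal surfaces. Let the rulings of the hyperboloid $x_1^2/A^2+x_2^2/B^2-x_3^2/C^2=1$, $A\ge B$, roll on a line. Then the point $(a,0,0)$, where $A^2a^2=(A^2-B^2)(A^2+C^2)$, traces a geodesic of a Twizzler with mean curvature $\frac1{2A}$ and pitch $\pm\frac{BC}{A}$, and every Twizzler is obtained in this way. Hyperbolic paraboloids give the minimal helicoidal surfaces, and Delaunay's conics are the quadrics of pitch zero. Confocal quadrics give, up to scale, Lawson's associated family. The same quadrics, rolled in the three-sphere or in hyperbolic space, give all the helicoidal cmc surfaces of these spaces. The construction turns the angle that decides between ``properly immersed'' and ``dense'' into an integral over a disk. From this we find the range of the angle and prove its monotonicity in the three space forms. We also prove that the angle has exactly one critical point along the associated family of an unduloid, so that each closing angle occurs there at most twice.
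\end{abstract}

\maketitle

\section{Introduction}

Figure \ref{fig} contains the idea of this paper. On the left, through each point $p$ of a circle we have drawn the line perpendicular to the segment $Fp$. These lines envelop a conic with focus $F$. On the right, each line has been turned about $Fp$ until its slope is $h/|Fp|$, and now the lines rule a hyperboloid of one sheet. Rolling the conic on a line produces a cmc surface of revolution. We will show that rolling the hyperboloid produces a helicoidal cmc surface with pitch $h$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\begin{scope}
\clip (-1.0,-1.6) rectangle (2.2,1.6);
\foreach \ang in {0,10,...,350}{
 \pgfmathsetmacro{\X}{0.6+cos(\ang)}
 \pgfmathsetmacro{\Y}{sin(\ang)}
 \draw[gray,very thin] ({\X-4*(\Y)},{\Y+4*(\X)}) -- ({\X+4*(\Y)},{\Y-4*(\X)});}
\end{scope}
\draw[thick] (0.6,0) circle (1);
\fill (0,0) circle (1.3pt) node[right]{$F$};
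\begin{scope}[xshift=4.8cm,x={(1cm,0cm)},y={(0cm,0.3cm)},z={(0cm,1cm)}]
\foreach \ang in {0,10,...,350}{
 \pgfmathsetmacro{\X}{0.6+cos(\ang)}
 \pgfmathsetmacro{\Y}{sin(\ang)}
 \draw[gray,very thin] ({\X-(\Y)},{\Y+(\X)},-1.3) -- ({\X+(\Y)},{\Y-(\X)},1.3);}
\draw[thick] plot[domain=0:360,samples=73,variable=\ang] ({0.6+cos(\ang)},{sin(\ang)},0);
\node[circle,fill,inner sep=1.1pt,label=right:{$F$}] at (0,0,0) {};
\end{scope}
\end{tikzpicture}
\caption{One circle, with the lines of pitch $h=0$ and of pitch $h>0$}\label{fig}
\end{figure}

In 1841 Delaunay \cite{De} described the meridians of the cmc surfaces of revolution as roulettes of foci of conics. Roulette descriptions of rotational examples in the other space forms were given by Hsiang \cite{Hs} and Castillon \cite{Ca}. In 1970 Lawson \cite{L} attached to each simply connected cmc surface its {\it associated family}, in which the metric and the mean curvature stay fixed while the trace-free second fundamental form is rotated by a constant angle. In 1982 do Carmo and Dajczer \cite{DD} proved that the helicoidal surfaces of $\R^3$ with nonzero constant mean curvature are the members of the associated families of Delaunay surfaces. Those with nonzero pitch are called {\it Twizzlers}. Hitt and Roussos \cite{HR} studied when a Twizzler closes up, and Burstall and Kilian \cite{BK} found infinitely many closed ones in each associated family.

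In 2010 Perdomo \cite{P} gave a dynamical interpretation of the {\it profile curve} of a Twizzler, its section by a plane perpendicular to the axis. Suppose that the mean curvature is $1$ and the pitch is $1/w$, and let $\xi_1,\xi_2$ be the tangential and normal components of the position vector of the profile curve. When this curve runs on a treadmill, the origin traces $-(\xi_1,\xi_2)$. Perdomo proved that $(\xi_1,\xi_2)$ describes the heart-shaped curve
\begin{equation}\label{heart}
\xi_1^2+\xi_2^2+\frac{\xi_2}{\sqrt{1+w^2\xi_1^2}}=M,\qquad M\ge-\tfrac14 .
\end{equation}
He deduced that a Twizzler is either properly immersed or dense in a cylindrical region, according to the rationality of a certain integral, and he found closed examples numerically. The minimal case is treated in \cite{P2}. Edelen \cite{E} recognized (\ref{heart}) as a conservation law, derived the corresponding laws in $\mathbf S^3$ and $\mathbf H^3$, and proposed to look for a similar geometric analysis there. Halldorsson \cite[Section 6]{Ha} changed variables so that the curves (\ref{heart}) become circles, and classified the closed Twizzlers of a given pitch.

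The treadmill theorem runs in the direction opposite to Delaunay's. The object that moves is the unknown profile curve, and the algebraic curve is its trace. In our theorem, as in Delaunay's, a quadric moves and its focus draws the surface. To our knowledge this construction is new. It is different from Guichard's classical two-parameter rolling of a quadric of revolution on a surface isometric to it, for which see \cite{Di}.

Let $\MM$ be $\R^3$, $\mathbf S^3$ or $\mathbf H^3$, for $\kappa=0,1,-1$. Let $(\sn r,\cs r)$ be $(r,1)$, $(\sin r,\cos r)$ or $(\sinh r,\cosh r)$ respectively, and put $\tn r=\sn r/\cs r$. Fix an oriented geodesic $L$. In positively oriented cylindrical coordinates $(r,\varphi,z)$ about $L$ the metric is $dr^2+\sn^2r\,d\varphi^2+\cs^2r\,dz^2$. We call $R=\partial_\varphi$ and $T=\partial_z$ the {\it rotation field} and the {\it translation field} of $L$, and we write $\G$ for the abelian group they generate. The screw motion of {\it pitch} $h$ is the flow of $K=R+hT$. A {\it helicoidal surface} is an immersion
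\begin{equation}\label{surface}
\Phi(s,t)=\exp(tK)\,\sigma(s).
\end{equation}
By sliding $\sigma$ along the helices and reparametrizing it, we can assume that $\sigma$ has unit speed and is orthogonal to $K$. Then the induced metric is $ds^2+|K|^2dt^2$, and $\sigma$ is a geodesic of the surface. We use the normal $N=V\times\sigma'$, where $V=K/|K|$. A reflection changes the sign of $h$, so it is enough to consider $h\ge0$. The parabolic one-parameter groups of $\mathbf H^3$ have no axis and are not considered in this paper.

\begin{defn}\label{roll}
A {\it ruled surface} is a smooth family $\ell(s)$ of oriented geodesics. It {\it rolls on $L$} under a smooth family $\Lambda_s$ of orientation preserving isometries if $\Lambda_s$ takes $\ell(s)$ onto $L$, respecting orientations, and the velocity field $Z_s$ of the motion satisfies
\[
\la Z_s,T\ra=0\quad\text{and}\quad\la\curl Z_s,T\ra=0\qquad\text{along }L .
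\]
The {\it trace} of a point $F$ is the curve $\Lambda_s(F)$.
\end{defn}

In words, the ruling that lies on $L$ neither slides along $L$ nor spins about it. In $\R^3$ the instantaneous axis of the motion meets $L$ at a right angle. A hyperboloid is not developable, so its rulings must leave $L$ with some sideways motion, and the definition allows this. The ordinary rolling of a plane curve on a line satisfies both conditions. By the uniqueness in the next lemma, it is therefore the rolling of the family of tangent lines of the curve.

\begin{lem}\label{velocity}
Every ruled surface can be rolled on $L$, and the motion is unique up to composition with a fixed element of $\G$. Let $d(s)$ and $m(s)$ be the values at a point $F$ of the translation and rotation fields of $\ell(s)$. Then the trace $\sigma$ of $F$ satisfies
\[
\sigma'=-\,d\Lambda_s\,(d\times m'+m\times d').
\]
\end{lem}

\begin{defn}\label{foci}
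Let $A\ge B>0$ and $C>0$. The {\it pitch} of the hyperboloid
\[
\frac{x_1^2}{A^2}+\frac{x_2^2}{B^2}-\frac{x_3^2}{C^2}=1
\]
is $h=BC/A$, and its {\it foci} are the points $(\pm a,0,0)$, where $a=\frac1A\sqrt{(A^2-B^2)(A^2+C^2)}$. For $B,C>0$, the {\it pitch} of the hyperbolic paraboloid
\[
x_1=\frac{x_2^2}{4B}-\frac{x_3^2}{4C}
\]
is $h=2\sqrt{BC}$, and its {\it focus} is $(B-C,0,0)$. We call these two surfaces the {\it doubly ruled quadrics}.
\end{defn}

When $B$ or $C$ tends to $0$, the rulings tend to the tangent lines of an ellipse, a hyperbola or a parabola. The pitch tends to $0$ and the foci tend to the usual ones. We can now state the main theorem.

\begin{thm}\label{main}
Let $Q\subset\R^3$ be a doubly ruled quadric with pitch $h$, and let $F$ be a focus of $Q$. Roll one of the two families of rulings of $Q$ on $L$. Then the trace $\sigma$ of $F$ is a regular curve, orthogonal to the helices about $L$ of pitch $h$ for one family and of pitch $-h$ for the other. The helicoidal surface through $\sigma$ with this pitch is complete and has constant mean curvature, with
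\[
|H|=\frac1{2A}\quad\text{if $Q$ is a hyperboloid},\qquad H=0\quad\text{if $Q$ is a paraboloid}.
\]
Conversely, every complete helicoidal cmc surface with nonzero pitch is obtained in this way. The surface and its pitch determine $Q$ up to congruence.
\end{thm}

The same quadrics work in the curved spaces. The {\it projective model of $\MM$ centered at $F$} represents the point at distance $r$ from $F$ in the direction $e$ by $(\tn r)\,e\in\R^3$. Its geodesics are straight lines. For $\kappa=-1$ the model is the open unit ball. For $\kappa=1$ every projective line, including those at infinity, represents a great circle.

\begin{thm}\label{forms}
Place a doubly ruled quadric $Q$ of pitch $h$ in the projective model of $\MM$, with a focus $F$ at the center. If $\kappa=-1$, assume that $Q$ meets the unit ball and keep only the rulings that do. Roll one family of rulings on $L$, using the metric of $\MM$. Then $F$ traces a regular curve orthogonal to the helices of pitch $h$ or $-h$, depending on the family. The helicoidal surface through this curve is complete and has constant mean curvature, with
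\[
|H|=\frac{|1+\kappa(a^2-A^2)|}{2A}\quad\text{for a hyperboloid},\qquad |H|=|\kappa|\,|B-C|\quad\text{for a paraboloid}.
\]
Every complete helicoidal cmc surface of $\MM$ with nonzero pitch is obtained in this way.
\end{thm}

Both theorems come from a statement about arbitrary helicoidal surfaces. Put $F$ at the origin, identify $\mathbb C$ with the horizontal plane of the model, and let $n=(0,0,1)$. For $p\in\mathbb C$ consider the oriented line of Figure \ref{fig},
\begin{equation}\label{net}
\ell_h(p)=\{\,p+t\,(p\times n+h\,n):t\in\R\,\}.
\end{equation}
The foot of the perpendicular from $F$ to $\ell_h(p)$ is $p$. Hence $p(s)$ is the {\it pedal curve} of the ruled surface $\ell_h(p(s))$. Write $p=(\tn r)e^{i\psi}$, and measure pedal curves with the metric
\begin{equation}\label{metric}
\frac{|dp|^2}{(1+\kappa|p|^2)^2}=dr^2+\sn^2r\,\cs^2r\,d\psi^2 .
\end{equation}
Let $\Sigma_\kappa$ be $\mathbb C$, $\mathbb C\cup\{\infty\}$ or the unit disk, for $\kappa=0,1,-1$, with this metric. It is the complete simply connected surface of curvature $4\kappa$.

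\begin{prop}\label{pedal}
Let $h\ge0$, and let $p(s)$ be a unit speed curve in $\Sigma_\kappa$ with geodesic curvature $k(s)$. If $h=0$, assume $p(s)\neq0$. Roll $\ell_h(p(s))$ on $L$. Then the trace $\sigma$ of $F$ has unit speed and is orthogonal to $K$, its distance to $L$ is $r(s)$, and the surface (\ref{surface}) has mean curvature
\[
H(s)=\tfrac12\,k(s).
\]
Every helicoidal surface of pitch $h$ arises in this way. The curve $\sigma$ determines $p$ up to a rotation about $0$.
\end{prop}

For $h=0$ and $\kappa=0$, a circle not through $0$ gives the tangent lines of an ellipse or a hyperbola, and a line not through $0$ gives those of a parabola. So the proposition contains Delaunay's theorem. In this planar case the equality of the lengths of the roulette and the pedal curve is a theorem of Steiner. The use of an auxiliary plane curve with curvature $2H$ goes back to Kenmotsu \cite{Ke} for surfaces of revolution; see \cite{BKo} for helicoidal surfaces with prescribed $H$. The lines (\ref{net}) form a rotational linear congruence, a classical object of line geometry \cite{PW}.

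We turn to the closing problem. Let $w=1/h>0$, and orient the surface so that $H\ge0$. If $H^2+\kappa>0$, the pedal curve is the positively oriented boundary of a disk $D\subset\Sigma_\kappa$. The radius $b$ of this disk is given by $\cs 2b=H\sn 2b$. Let $\delta$ be the distance from $0$ to the center of $D$. By Proposition \ref{pedal}, the oriented surfaces with given $H$ and $w$ are labeled, up to $\G$, by $\delta\in[0,\infty)$ when $\kappa\le0$ and by $\delta\in[0,\frac\pi2]$ when $\kappa=1$. The endpoints give tubes about $L$, and we call the other values of $\delta$ {\it interior}. A {\it fundamental piece} is the part of the surface produced by one turn around $\partial D$. Using the area element $d\mathcal A$ of $\Sigma_\kappa$, define
\begin{equation}\label{Theta}
\Theta(\delta,w)=2\pi+(w^2-\kappa)\iint_D\frac{d\mathcal A}{\gamma(r)},\qquad \gamma(r)=\sqrt{\cs^2r+w^2\sn^2r}.
\end{equation}

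\begin{thm}\label{closing}
Consider a complete helicoidal surface in $\MM$ with pitch $1/w>0$ and constant mean curvature $H\ge0$. If $H^2+\kappa\le0$, it is a properly immersed plane. If $H^2+\kappa>0$ and $\delta$ is interior, the following hold.
\begin{enumerate}
\item[(a)] The surface is the union of the rotations of a fundamental piece about $L$ by the multiples of $\Theta$. It is a properly immersed cylinder if $\kappa\le0$ and $\Theta/2\pi$ is rational. It is an immersed torus if $\kappa=1$ and both $\Theta/2\pi$ and $w$ are rational. In all other cases it is dense in the region $\min_{\partial D}r\le r\le\max_{\partial D}r$.
\item[(b)] $\partial\Theta/\partial w>0$. Also $\partial\Theta/\partial\delta<0$, except when $\kappa=w=1$, in which case $\Theta=2\pi$.
\item[(c)] Fix $H$ and $w$, with $w^2\ne\kappa$. As $\delta$ runs over the interior values, $\Theta/2\pi$ takes exactly once each value in the interval
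\[
\Big(1,\ \sqrt{\cs^2b+w^2\sn^2b}\,\Big)\qquad\text{if }\kappa\le0,
\]
\[
\Big(1+w-\sqrt{\sin^2b+w^2\cos^2b},\ \sqrt{\cos^2b+w^2\sin^2b}\,\Big)\qquad\text{if }\kappa=1,
\]
and it takes no other value.
\end{enumerate}
\end{thm}

For $\kappa=0$, the alternative in (a) is that of \cite{HR,P}, and the classification at fixed pitch in (c) is due to Halldorsson \cite{Ha}. For $\kappa=1$, the moduli space of equivariant cmc tori was described through spectral curves by Kilian, Schmidt and Schmitt \cite{KSS}, and the monotonicity of the period of rotational surfaces was proved by Andrews and Li \cite{AL}. Formula (\ref{Theta}) gives a single proof for the three spaces, covers the hyperbolic case, and controls the dependence on the pitch. In Perdomo's moduli space it has the following consequence.

\begin{cor}\label{euclid}
Let $\kappa=0$, $H=1$ and $\delta>0$. The surface with parameters $(\delta,w)$ is the Twizzler with heart-shaped curve (\ref{heart}) for $M=\delta^2-\frac14$, and $\Theta$ is the total turning of its profile curve over a fundamental piece. The equation $\Theta=2\pi\varrho$ has solutions if and only if $\varrho>1$. The solutions form the graph of a strictly increasing analytic function $w_\varrho(M)$ on $(-\frac14,\infty)$, and
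\[
\lim_{M\to-1/4}w_\varrho(M)=2\sqrt{\varrho^2-1},\qquad \lim_{M\to\infty}\frac{w_\varrho(M)}{\sqrt M}=8(\varrho-1).
\]
In particular, for each rational $\varrho>1$ exactly one closed Twizzler with $\Theta=2\pi\varrho$ contains its axis.
\end{cor}

Lawson's deformation also has a simple meaning in terms of quadrics. Fix $0<c_1<c_2$. The hyperboloids with
\begin{equation}\label{confocal}
B^2=A^2-c_1^2,\qquad C^2=c_2^2-A^2,\qquad c_1<A<c_2,
\end{equation}
form a confocal family. It ends in the focal ellipse at $A=c_2$ and in the focal hyperbola at $A=c_1$. Every hyperboloid with $A>B$ belongs to exactly one such family.

\begin{thm}\label{lawson}
Roll the quadrics (\ref{confocal}) in $\R^3$, including the two focal conics, and rescale each resulting surface to have $H=1$. These surfaces are isometric and pairwise noncongruent. Together with their mirror images they make up the associated family of the unduloid of the focal ellipse. The trace-free second fundamental form of each is that of the unduloid multiplied by $e^{2i\arg(B+iC)}$. In the same way, the confocal paraboloids $B+C=\mathrm{const}$ give the associated family of a catenoid, with the helicoid at $B=C$.
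\end{thm}

Our last result sharpens the theorem of Burstall and Kilian from existence to an exact count.

\begin{thm}\label{twice}
Along the family (\ref{confocal}), $\Theta$ tends to $\infty$ at both ends and has exactly one critical point, where it takes its minimum $\Theta_{\min}$. Thus, for a rational number $\varrho$, the associated family contains, up to congruence, exactly two, one or no closed Twizzlers with $\Theta=2\pi\varrho$, according as $2\pi\varrho$ is greater than, equal to or less than $\Theta_{\min}$.
\end{thm}

\section{Proof of the results}

We begin with some facts about Killing fields. For a Killing field $Z$ put $Z^*=\frac12\curl Z$, so that $\nabla_XZ=Z^*\times X$. Let $e_r,e_\varphi,e_z$ be the orthonormal frame of the cylindrical coordinates. Then $R=\sn r\,e_\varphi$ and $T=\cs r\,e_z$, and we claim that
\begin{equation}\label{star}
\nabla_XR=T\times X,\qquad \nabla_XT=\kappa\,R\times X .
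\end{equation}
Both sides of each identity are skew-symmetric operators in $X$. They agree on $X=e_r$, because the frame is parallel along the radial geodesics. Their $(e_\varphi,e_z)$ entries vanish, because the surfaces $z=\mathrm{const}$ and $\varphi=\mathrm{const}$ are totally geodesic. This proves (\ref{star}).

The rotation and translation fields of all geodesics span the Killing fields. Hence (\ref{star}) gives $\nabla_XZ^*=\kappa Z\times X$ for every Killing field $Z$. Differentiating, and using the antisymmetry of the triple product, we see that the two functions
\begin{equation}\label{const}
\la Z,T\ra+\la Z^*,R\ra\qquad\text{and}\qquad \la Z^*,T\ra+\kappa\la Z,R\ra
\end{equation}
are constant on $\MM$. On $L$, where $R=0$, they equal $\la Z,T\ra$ and $\la Z^*,T\ra$.

\pf{Lemma \ref{velocity}} Choose any smooth family $\Lambda^0_s$ of orientation preserving isometries taking $\ell(s)$ to $L$, with velocity field $Z^0_s$. Every other such family has the form $\exp(\mu(s)R+\nu(s)T)\,\Lambda_s^0$. Along $L$ its velocity field satisfies
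\[
\la Z_s,T\ra=\nu'+\la Z^0_s,T\ra,\qquad \la Z_s^*,T\ra=\mu'+\la (Z^0_s)^*,T\ra ,
\]
and by (\ref{const}) the right sides depend only on $s$. So the rolling conditions determine $\mu'$ and $\nu'$. This proves existence and uniqueness.

Let $E$ be the differential of $\Lambda_s$ at $F$. Then $Ed=T(\sigma)$ and $Em=R(\sigma)$, so
\[
\la d,m\ra=0,\qquad |d|^2+\kappa|m|^2=1 .
\]
Define $v$ and $\omega$ by $Ev=\sigma'=Z_s(\sigma)$ and $E\omega=Z_s^*(\sigma)$. For a fixed vector $X$ at $F$, the covariant derivative of $EX$ along $\sigma$ is $\nabla_{EX}Z_s=E(\omega\times X)$. We differentiate $Em=R(\sigma)$ and $Ed=T(\sigma)$ with the help of (\ref{star}), and obtain
\[
m'=d\times v-\omega\times m,\qquad d'=\kappa\,m\times v-\omega\times d .
\]
Expanding the double cross products gives
\[
d\times m'+m\times d'=-v+\big(\la v,d\ra+\la\omega,m\ra\big)\,d+\big(\la\omega,d\ra+\kappa\la v,m\ra\big)\,m .
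\]
The two coefficients in parentheses are the constants (\ref{const}) for $Z_s$, evaluated at $\sigma(s)$. They vanish by the rolling conditions. \eop

\pf{Proposition \ref{pedal}} Let $e=(\cos\psi,\sin\psi,0)$ and $f=e\times n$. Define $g$ and $\beta$ by
\[
g=\sqrt{\sn^2r+h^2\cs^2r},\qquad g\sin\beta=\sn r,\qquad g\cos\beta=h\cs r .
\]
The foot of $\ell_h(p)$ lies at distance $r$ from $F$ in the direction $e$. The direction of $\ell_h(p)$, parallel transported to $F$, is the vector $u$ below, and we also need $u^\perp=e\times u$:
\[
u=\sin\beta\,f+\cos\beta\,n,\qquad u^\perp=\cos\beta\,f-\sin\beta\,n .
\]
The cylindrical frame of $\ell_h(p)$ at $F$ is $(-e,u^\perp,u)$. Therefore
\[
d=\cs r\;u=\frac{\sn r\cs r\,f+h\cs^2r\,n}{g},\qquad m=\sn r\;u^\perp=\frac{h\sn r\cs r\,f-\sn^2r\,n}{g}.
\]
The functions $\sn r\cs r\,e=p/(1+\kappa|p|^2)$ and $\sn^2r=|p|^2/(1+\kappa|p|^2)$ are smooth on $\Sigma_\kappa$, and $g$ vanishes only when $h=0$ and $p=0$. An oriented geodesic is determined smoothly by its Pl\"ucker coordinates $(d,m)$. So $\ell_h(p(s))$ is a smooth ruled surface, also when $p$ passes through $0$ or $\infty$. This happens only for isolated values of $s$, and by continuity we may leave these values out of the computation.

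Let $\alpha$ be the angle from $\partial_r$ to $p'$. From (\ref{metric}),
\begin{equation}\label{alpha}
r'=\cos\alpha,\qquad \sn r\cs r\,\psi'=\sin\alpha,\qquad k=\alpha'+\frac{(\sn r\cs r)_r}{\sn r\cs r}\sin\alpha .
\end{equation}
Since $f'=\psi'e$, we have $u'=\beta'u^\perp+\psi'\sin\beta\,e$ and $(u^\perp)'=-\beta'u+\psi'\cos\beta\,e$. Also $u\times u^\perp=e$, $u^\perp\times e=u$ and $u\times e=-u^\perp$. Hence
\begin{align*}
d\times m'+m\times d'&=r'(\cs^2r+\kappa\sn^2r)\,u\times u^\perp+\sn r\cs r\,\big(u\times(u^\perp)'+u^\perp\times u'\big)\\
&=\cos\alpha\;e-\sin\alpha\,(\cos\beta\,u^\perp-\sin\beta\,u).
\end{align*}
The isometry $\Lambda_s$ takes $(-e,u^\perp,u)$ to the frame $(e_r,e_\varphi,e_z)$ at $\sigma(s)$, which is at distance $r(s)$ from $L$. By Lemma \ref{velocity},
\begin{equation}\label{sigma}
\sigma'=\cos\alpha\,e_r+\sin\alpha\,e_\perp,\qquad\text{where } e_\perp=\cos\beta\,e_\varphi-\sin\beta\,e_z .
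\end{equation}
On the other hand $K=g\,(\sin\beta\,e_\varphi+\cos\beta\,e_z)$. Thus $\sigma$ has unit speed and is orthogonal to $K$, and $|K|=g$. In coordinates, (\ref{sigma}) reads
\begin{equation}\label{coords}
\varphi'=\frac{h\cs^2r}{g}\,\psi',\qquad z'=-\frac{\sn^2r}{g}\,\psi' .
\end{equation}

The frame $(e_r,e_\perp,V)$ is positively oriented and invariant under $\G$. So the normal of the surface is $N=-\sin\alpha\,e_r+\cos\alpha\,e_\perp$. Extend $\alpha$, and with it $N$, locally off the surface. We have $\dv e_r=(\sn r\cs r)_r/(\sn r\cs r)$. We also have $\dv e_\perp=0$, because $e_\perp$ is a combination of $\partial_\varphi$ and $\partial_z$ with coefficients that depend only on $r$. Therefore
\[
2H=-\dv N=\la\nabla\alpha,\cos\alpha\,e_r+\sin\alpha\,e_\perp\ra+\sin\alpha\,\dv e_r=k,
\]
by (\ref{sigma}) and (\ref{alpha}).

For the converse, let $\sigma$ be any unit speed curve orthogonal to $K\neq0$, and let $H(s)$ be the mean curvature of (\ref{surface}). Since $K$ is Killing, $\la\nabla_{\sigma'}\sigma',K\ra=-\la\sigma',\nabla_{\sigma'}K\ra=0$. Hence $\sigma$ solves
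\begin{equation}\label{ode}
\nabla_{\sigma'}\sigma'=\big(2H(s)-\la\nabla_VV,V\times\sigma'\ra\big)\,V\times\sigma' ,
\end{equation}
an ordinary differential equation that is regular wherever $K\ne0$. The curve $\sigma$ is not contained in $L$, nor, when $\kappa=1$, in the great circle $r=\frac\pi2$. Choose $s_0$ with $\sigma(s_0)$ off these geodesics, and define $r(s_0)$ and $\alpha(s_0)$ by (\ref{sigma}). Up to a rotation about $0$, there is exactly one unit speed curve $p$ in $\Sigma_\kappa$ with these initial values and with geodesic curvature $2H(s)$. Roll $\ell_h(p(s))$. After composing with an element of $\G$, the trace of $F$ has the same position and velocity as $\sigma$ at $s_0$. It also solves (\ref{ode}), so it equals $\sigma$. When $h=0$, the curve $p$ never reaches $0$, because its distance from $0$ equals the distance from $\sigma$ to $L$. \eop

\pf{Theorems \ref{main} and \ref{forms}} Let $h>0$. By Proposition \ref{pedal}, the mean curvature is constant if and only if $p$ has constant geodesic curvature. For the metric (\ref{metric}) this means that $p$ lies on a Euclidean circle or line. On the circle $p=a+Ae^{i\tau}$, with $a\ge0$, the formula for the geodesic curvature under a conformal change gives
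\[
k=\frac{1+\kappa|p|^2}{A}-2\kappa\,(A+a\cos\tau)=\frac{1+\kappa(a^2-A^2)}{A}.
\]
On a line at distance $|a|$ from $0$ it gives $|k|=2|\kappa a|$. Since $g$ has a positive lower bound, the metric $ds^2+g^2dt^2$ is complete exactly when $s$ ranges over $\R$. In that case $p$ covers the whole intersection of the circle or line with $\Sigma_\kappa$, which is connected. Note that $\ell_h(p)$ meets the unit ball exactly when $|p|<1$. It remains to identify the ruled surfaces.

A point $(y_1,y_2,y_3)$ lies on $\ell_h(p)$ if and only if $y_1+iy_2=(1-iy_3/h)\,p$. Put $M=a^2-A^2$. Then the lines over the circle $|p-a|=A$ are pairwise disjoint and fill the quadric
\[
(y_1-a)^2+\Big(y_2^2+\frac{2a}{h}\,y_2y_3+\frac{M}{h^2}\,y_3^2\Big)=A^2 .
\]
The quadratic form in parentheses has determinant $-A^2/h^2$ and trace $1+M/h^2$. After a rotation of the $(y_2,y_3)$-plane it becomes $A^2(x_2^2/B^2-x_3^2/C^2)$, where $B,C>0$ are determined by
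\begin{equation}\label{dictionary}
h=\frac{BC}{A},\qquad M+h^2=C^2-B^2 .
\end{equation}
Given the first equation, the second is equivalent to $A^2a^2=(A^2-B^2)(A^2+C^2)$. So $A\ge B$, the quadric is the hyperboloid of Definition \ref{foci} with $x_1=y_1-a$, and the origin is its focus $(-a,0,0)$. Every triple $A\ge B>0$, $C>0$ comes from exactly one triple $(A,a,h)$.

Similarly, the lines over $\operatorname{Re}p=a$, with $a\in\R$, fill the quadric
\[
y_1-a=\frac{1}{h}\,y_2y_3+\frac{a}{h^2}\,y_3^2 .
\]
The form on the right has determinant $-1/(4h^2)$ and trace $a/h^2$. After a rotation it becomes $x_2^2/(4B)-x_3^2/(4C)$, with $h^2=4BC$ and $a=C-B$. The origin has $x_1=B-C$, so it is the focus. Every pair $B,C>0$ occurs.

Thus each doubly ruled quadric with a focus at the origin can be rotated so that one of its families of rulings is $\ell_h(p(s))$, with $p$ a circle or a line. Here we use that the two foci of a hyperboloid are exchanged by a half-turn about the $x_3$-axis. Rotations about the center of the model are isometries of $\MM$. So is the reflection $x_3\mapsto-x_3$, which fixes $F$ and exchanges the two families. The second family therefore gives the mirror image of the surface, with pitch $-h$. Reversing the orientation of the rulings only composes the motion with a half-turn that reverses $L$, and this does not change the pitch. Proposition \ref{pedal} now gives both theorems and their converses. The uniqueness of $Q$ follows from the uniqueness of $p$. \eop

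\pf{Theorem \ref{closing}} Suppose that $H^2+\kappa\le0$. Then $\kappa\le0$, and $p$ is a geodesic, an equidistant curve or a horocycle. So $r(s)\to\infty$ as $s\to\pm\infty$. If $\Phi(s,t)$ stays in a compact set, then $s$ is bounded. Since $z(s)+ht$ is bounded, so is $t$. Hence $\Phi$ is proper.

Now suppose that $H^2+\kappa>0$, and let $\lambda$ be the length of $\partial D$.

(a) We claim that, for some number $t_0$,
\begin{equation}\label{period}
\sigma(s+\lambda)=\exp(\Theta R)\exp(t_0K)\,\sigma(s)\qquad\text{for all }s .
\end{equation}
Assume first that $\partial D$ avoids $0$ and $\infty$. By (\ref{coords}), one turn around $\partial D$ adds constants $\Delta\varphi$ and $\Delta z$ to $\varphi$ and $z$. Since $\gamma=g/h$, the same equations give
\begin{equation}\label{profile}
(\varphi-wz)'=\gamma\,\psi' .
\end{equation}
We have $\Delta\varphi\,R+\Delta z\,T=(\Delta\varphi-w\Delta z)R+w\Delta z\,K$. So (\ref{period}) holds with $t_0=w\Delta z$ and with $\oint\gamma\,d\psi$ in place of $\Theta$.

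Now $\gamma^2=1+(w^2-\kappa)\sn^2r$. Hence the form $(\gamma-1)\,d\psi$ is smooth at $0$, and its differential is $(w^2-\kappa)\gamma^{-1}d\mathcal A$. If $\infty\notin D$, Stokes' theorem gives
\begin{equation}\label{stokes}
\Theta=2\pi+\oint_{\partial D}(\gamma-1)\,d\psi\equiv\oint_{\partial D}\gamma\,d\psi\pmod{2\pi}.
\end{equation}
If $\kappa=1$ and $\infty\in D$, a small circle about $\infty$ adds the term $2\pi(w-1)$ to the middle expression. In $\mathbf S^3$ we have $\exp(2\pi wR)=\exp(2\pi wK)$, so this only changes $t_0$ by $2\pi w$. Thus (\ref{period}) holds in both cases.

For the values of $\delta$ at which $\partial D$ passes through $0$ or $\infty$, we take a limit in $\delta$. The rolling motion and $\Theta$ depend continuously on $\delta$. The number $t_0$ stays bounded, by (\ref{coords}), because the total variation of $\psi$ on a circle is at most $2\pi$. The claim follows, and with it the first statement of (a).

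Suppose that $\Theta/2\pi$ is rational with denominator $j$. Then $\Phi(s+j\lambda,t)=\Phi(s,t+jt_0)$, so $\Phi$ descends to a cylinder. If $\kappa\le0$, this immersion is proper, because $z=z(s)+ht$ and we may take $0\le s\le j\lambda$. If $\kappa=1$ and $w$ is rational, the flow of $K$ is periodic and $\Phi$ descends to a torus. In all other cases $\exp(\Theta R)$ and the flow of $K$ generate a dense subgroup of $\G$. The closure of the surface is then $\G\cdot\sigma([0,\lambda])$, which is the stated region.

(b) Write the integrand of (\ref{Theta}) as $\chi=(w^2-\kappa)\big(1+(w^2-\kappa)q\big)^{-1/2}$, where $q=\sn^2r$. Then
\[
\frac{\partial\chi}{\partial(w^2)}=\frac{1+\gamma^2}{2\gamma^3}>0,\qquad \frac{\partial\chi}{\partial q}=-\frac{(w^2-\kappa)^2}{2\gamma^3}.
\]
The first formula gives $\partial\Theta/\partial w>0$. If $w^2=\kappa$, then $\chi=0$. Otherwise $\chi$ is a strictly decreasing function of $r$.

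To vary $\delta$, move $D$ by the Killing field of $\Sigma_\kappa$ that translates with unit speed along the geodesic from $0$ through the center of $D$. Parametrize $\partial D$ by the angle $\tau$ at its center, measured from the direction of motion. The component of a Killing field along a geodesic is constant. Applying this to the radii of $D$, we see that the normal velocity of $\partial D$ is $\cos\tau$. Hence
\[
\frac{\partial\Theta}{\partial\delta}=\frac{\lambda}{2\pi}\int_0^{2\pi}\chi\cos\tau\,d\tau=\frac\lambda\pi\int_0^{\pi/2}\big(\chi(\tau)-\chi(\pi-\tau)\big)\cos\tau\,d\tau .
\]
For interior $\delta$, the law of cosines in $\Sigma_\kappa$ shows that $r$ is a strictly decreasing function of $\tau\in[0,\pi]$. So the last integrand is negative.

(c) By (b) it is enough to find the values at the ends. Since $\chi\,d\mathcal A=\gamma_r\,dr\,d\psi$, we have $\Theta(0,w)=2\pi\gamma(b)$. If $\kappa\le0$ and $\delta\to\infty$, the area of $D$ is fixed and $\gamma\to\infty$ uniformly on $D$. So $\Theta\to2\pi$. If $\kappa=1$ and $\delta=\frac\pi2$, then $D=\{r\ge\frac\pi2-b\}$, and $\Theta=2\pi\big(1+w-\gamma(\frac\pi2-b)\big)$. \eop

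\pf{Corollary \ref{euclid}} Here $A=b=\frac12$, $a=\delta$ and $p=\delta+\frac12e^{i\tau}$ with $\tau=2s$. Therefore
\[
r\cos\alpha=-\delta\sin\tau,\qquad r\sin\alpha=\tfrac12+\delta\cos\tau=r^2-M .
\]
Assume first that $M\ne0$. The profile curve has polar coordinates $(r,\varphi-wz)$. By (\ref{profile}), its velocity has radial and angular components $(\cos\alpha,\gamma\sin\alpha)$. Let $W$ be the length of this vector. Then
\[
\xi_1=\frac{r\cos\alpha}{W},\qquad \xi_2=-\frac{\gamma\,r\sin\alpha}{W},\qquad 1+w^2\xi_1^2=\frac{\gamma^2}{W^2}.
\]
So the left side of (\ref{heart}) equals $r^2-r\sin\alpha=M$. The map $(r\cos\alpha,-r\sin\alpha)\mapsto(\xi_1,\xi_2)$ is a homeomorphism of the plane. Hence one turn around $\partial D$ is one turn around the heart-shaped curve, and our fundamental pieces are those of \cite{P}.

The vectors $(\cos\alpha,\gamma\sin\alpha)$ and $(\cos\alpha,\sin\alpha)$ always lie in the same quadrant. Also $\psi+\alpha$ is the tangent angle of the circle. So the total turning of the profile curve is
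\[
\oint(\gamma\,d\psi+d\alpha)=\oint(\gamma-1)\,d\psi+2\pi=\Theta,
\]
by (\ref{stokes}). The profile curve is $p\,\exp\big(i\int(\gamma-1)\,d\psi\big)$, which is regular and depends smoothly on $\delta$. Hence these statements also hold for $M=0$.

Formula (\ref{Theta}) now reads
\begin{equation}\label{potential}
\Theta-2\pi=\frac1h\iint_D\frac{d\mathcal A}{\sqrt{h^2+r^2}} .
\end{equation}
This is analytic in $(\delta,w)$. For fixed $\delta$ it increases from $0$ to $\infty$ as $w$ does. By Theorem \ref{closing}(b) and the implicit function theorem, $w_\varrho$ exists exactly for $\varrho>1$, and it is analytic and strictly increasing. Its limit at $\delta=0$ solves $\sqrt{1+w^2/4}=\varrho$. As $\delta\to\infty$ along the graph, $h$ stays bounded, so the integral in (\ref{potential}) is asymptotic to $\pi/(4\delta)$. This gives the second limit. Finally, the surface contains its axis if and only if $0\in\partial D$, that is, if and only if $M=0$. \eop

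\pf{Theorem \ref{lawson}} Take $p=a+Ae^{i\tau}$ with $\tau=s/A$. By Definition \ref{foci}, (\ref{dictionary}) and (\ref{confocal}),
\begin{equation}\label{invariants}
aA=c_1c_2,\qquad a^2+A^2+h^2=c_1^2+c_2^2,\qquad B^2+C^2=c_2^2-c_1^2 .
\end{equation}
These relations also hold for the two focal conics, where $h=0$ and $a\neq A$. It follows that
\[
g^2=r^2+h^2=c_1^2+c_2^2+2c_1c_2\cos\tau
\]
does not depend on $A$. After scaling by $\frac1{2A}$ and putting $\tilde t=t/A$, the metric of the surface is $\frac14(d\tau^2+g^2d\tilde t^{\,2})$. This is the same for all $A$.

Since $\nabla_XK=T\times X$, the second fundamental form before scaling satisfies
\[
\II(V,V)=\frac{\la T\times K,N\ra}{g^2}=\frac{r\sin\alpha}{g^2},\qquad \II(\sigma',V)=\frac{\la T\times\sigma',N\ra}{g}=\frac{\la T,V\ra}{g}=\frac h{g^2}.
\]
On the circle, $r\sin\alpha=A+a\cos\tau=(r^2-M)/(2A)$. With $H=\frac1{2A}$ and (\ref{dictionary}), the trace-free part is therefore
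\[
\II(V,V)-H+i\,\II(\sigma',V)=\frac{-(M+h^2)+2iAh}{2Ag^2}=\frac{(B+iC)^2}{2Ag^2}.
\]
After scaling it is $(B+iC)^2/g^2$. By (\ref{invariants}) its modulus does not depend on $A$. Its argument increases from $0$ to $\pi$ as $A$ decreases from $c_2$ to $c_1$. The mirror images have the opposite arguments, so the whole associated family is obtained. The smallest solid cylinder that contains the rescaled surface has radius $\frac12+\frac{c_1c_2}{2A^2}$. Hence different values of $A$ give noncongruent surfaces.

For the paraboloids take $p=a+is$ with $a=C-B$. Then $g^2=s^2+(B+C)^2$ and $r\sin\alpha=a$. The trace-free part is $(a+ih)/g^2=(\sqrt C+i\sqrt B)^2/g^2$, and the same argument applies without scaling. For $B=C$ the pedal line passes through $0$. Then $\psi'=0$, the trace is a line perpendicular to $L$, and the surface is a helicoid. \eop

\pf{Theorem \ref{twice}} Formula (\ref{potential}) holds for every $H>0$ and is invariant under scaling. So $\Theta-2\pi=U/h$, where
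\[
U(a,A,h)=\iint_{|p-a|\le A}\frac{d\mathcal A}{\sqrt{h^2+r^2}}
\]
is homogeneous of degree one. At both ends of the family, $h\to0$ while $U$ has a positive limit. Hence $\Theta\to\infty$ there.

Moving the boundary of the disk, we find $U_A=AI_0$ and $U_a=AI_1$, where
\[
I_0=\int_0^{2\pi}\frac{d\tau}{g},\qquad I_1=\int_0^{2\pi}\frac{\cos\tau}{g}\,d\tau .
\]
These integrals are constant along the family, because $g$ is. Euler's identity gives $hU_h-U=-AU_A-aU_a$. By (\ref{invariants}), along the family we have $A\,\frac{da}{dA}=-a$ and $Ah\,\frac{dh}{dA}=a^2-A^2=M$. Therefore
\[
Ah^3\,\frac{d\Theta}{dA}=h^2(AU_A-aU_a)-M(AU_A+aU_a)=A^2I_0\,(h^2-M)-c_1c_2I_1\,(h^2+M).
\]
Put $S=c_1^2+c_2^2$. By (\ref{invariants}), $h^2+M=S-2A^2$ and $A^2(h^2-M)=SA^2-2c_1^2c_2^2$. So
\[
Ah^3\,\frac{d\Theta}{dA}=\big(SI_0+2c_1c_2I_1\big)A^2-c_1c_2\big(2c_1c_2I_0+SI_1\big).
\]
This is an affine function of $A^2$, with slope $\int_0^{2\pi}g\,d\tau>0$. Since $\Theta\to\infty$ at both ends, its only zero lies in $(c_1^2,c_2^2)$. Thus $\Theta$ decreases strictly to $\Theta_{\min}$ and then increases strictly. The count follows from Theorems \ref{closing}(a) and \ref{lawson}. \eop

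\section{Some formulas for drawing the surfaces}

We collect the formulas needed to draw the Twizzler with $H=1$ and parameters $(M,w)$. Put $a=\sqrt{M+\frac14}$ and $h=1/w$. By (\ref{dictionary}), the hyperboloid to be rolled has $A=\frac12$ and
\[
B^2=\tfrac12\Big(\sqrt{(M+h^2)^2+h^2}-(M+h^2)\Big),\qquad C^2=\tfrac12\Big(\sqrt{(M+h^2)^2+h^2}+(M+h^2)\Big).
\]
The proof of Corollary \ref{euclid} gives the profile curve by a single quadrature, with no singularity at $M=0$:
\[
c(\tau)=\Big(a+\tfrac12e^{i\tau}\Big)e^{i\eta(\tau)},\qquad
\eta(\tau)=\frac{w^2}{2}\int_0^\tau\frac{\frac12+a\cos x}{1+\sqrt{1+w^2\big(a^2+\frac14+a\cos x\big)}}\,dx .
\]
The Twizzler is $(\tau,t)\mapsto\big(e^{iwt}c(\tau),t\big)\in\mathbb C\times\R$, and $\Theta=2\pi+\eta(2\pi)$. Given coprime integers $k>j\ge1$, Corollary \ref{euclid} shows that the equation $\Theta=2\pi k/j$ has exactly one solution $w$ for each $M>-\frac14$. The resulting profile curve closes after $j$ fundamental pieces and has turning number $k$.

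The Twizzlers that contain the axis come from the hyperboloids with $B^{-2}=A^{-2}+C^{-2}$. Their pedal circle is $r=\cos\psi$, and (\ref{stokes}) becomes
\[
\Theta=\pi+\int_{-\pi/2}^{\pi/2}\sqrt{1+w^2\cos^2\psi}\;d\psi .
\]
So such a Twizzler closes exactly when the perimeter of the ellipse with semiaxes $1$ and $\sqrt{1+w^2}$ is a rational multiple of $\pi$.

\begin{thebibliography}{BKo}

\bibitem[AL]{AL} B. Andrews and H. Li, {\it Embedded constant mean curvature tori in the three-sphere}, J. Differential Geom. {\bf 99} (2015), 169--189.

\bibitem[BKo]{BKo} C. Baikoussis and T. Koufogiorgos, {\it Helicoidal surfaces with prescribed mean or Gaussian curvature}, J. Geom. {\bf 63} (1998), 25--29.

\bibitem[BK]{BK} F. E. Burstall and M. Kilian, {\it Equivariant harmonic cylinders}, Q. J. Math. {\bf 57} (2006), 449--468.

\bibitem[Ca]{Ca} P. Castillon, {\it Sur les surfaces de r\'evolution \`a courbure moyenne constante dans l'espace hyperbolique}, Ann. Fac. Sci. Toulouse Math. (6) {\bf 7} (1998), 379--400.

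\bibitem[De]{De} C. Delaunay, {\it Sur la surface de r\'evolution dont la courbure moyenne est constante}, J. Math. Pures Appl. {\bf 6} (1841), 309--320.

\bibitem[Di]{Di} I. I. Dinca, {\it The method of Archimedes in the geometry of quadrics}, arXiv:math/0612375.

\bibitem[DD]{DD} M. P. do Carmo and M. Dajczer, {\it Helicoidal surfaces with constant mean curvature}, T\^ohoku Math. J. {\bf 34} (1982), 425--435.

\bibitem[E]{E} N. Edelen, {\it A conservation approach to helicoidal surfaces of constant mean curvature in $\R^3$, $\mathbf S^3$ and $\mathbf H^3$}, arXiv:1110.1068.

\bibitem[Ha]{Ha} H. P. Halldorsson, {\it Helicoidal surfaces rotating/translating under the mean curvature flow}, Geom. Dedicata {\bf 162} (2013), 45--65; arXiv:1106.4583.

\bibitem[HR]{HR} L. Hitt and I. Roussos, {\it Computer graphics of helicoidal surfaces with constant mean curvature}, An. Acad. Brasil. Ci\^enc. {\bf 63} (1991), 211--228.

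\bibitem[Hs]{Hs} W.-Y. Hsiang, {\it On generalization of theorems of A. D. Alexandrov and C. Delaunay on hypersurfaces of constant mean curvature}, Duke Math. J. {\bf 49} (1982), 485--496.

\bibitem[Ke]{Ke} K. Kenmotsu, {\it Surfaces of revolution with prescribed mean curvature}, T\^ohoku Math. J. {\bf 32} (1980), 147--153.

\bibitem[KSS]{KSS} M. Kilian, M. U. Schmidt and N. Schmitt, {\it Flows of constant mean curvature tori in the 3-sphere: the equivariant case}, J. Reine Angew. Math. {\bf 707} (2015), 45--86.

\bibitem[L]{L} H. B. Lawson, {\it Complete minimal surfaces in $S^3$}, Ann. of Math. (2) {\bf 92} (1970), 335--374.

\bibitem[P]{P} O. M. Perdomo, {\it A dynamical interpretation of the profile curve of CMC twizzler surfaces}, Pacific J. Math. {\bf 258} (2012), 459--485; arXiv:1001.5198.

\bibitem[P2]{P2} O. M. Perdomo, {\it Helicoidal minimal surfaces in $\R^3$}, Illinois J. Math. {\bf 57} (2013), 87--104.

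\bibitem[PW]{PW} H. Pottmann and J. Wallner, {\it Computational Line Geometry}, Springer, Berlin, 2001.

\end{thebibliography}

\end{document}
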